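\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Limiting Distributions of the Extremes of Branching Brownian Motion
with an Arbitrary Catalyst in Any Dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider binary branching Brownian motion in $\R^d$ whose branching rate is an arbitrary measure $\beta$ of Kato class. Let $\lambda_0>0$ be the top of the spectrum of $\frac12\Delta+\beta$ and $\lambda_\infty$ the top of the spectrum at infinity. We classify the conditional limit laws of the time needed to reach a rarely visited target. They are exactly the laws $\exp\{-\int\e^{\lambda t}Z(\dd\lambda)\}$, where the random measure $Z$ solves a linear branching identity. Every such $Z$ is carried by $[\lambda_0,\max(\lambda_0,2\lambda_\infty)]$, and this interval is optimal. The same representation holds for the rightmost particle. If $\lambda_0\ge2\lambda_\infty$, its law, read in the scale of its quantiles, converges to a Gumbel mixture directed by the ground state martingale. No periodicity, stationarity, symmetry or decay of $\beta$ is assumed.
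\end{abstract}

\section{Introduction and Main Results.}

\subsection{Model}
Let $(\xi_t)_{t\ge0}$ be a Brownian motion in $\R^d$, $d\ge1$, with expectation $\mathbb E^x$, transition density $g_t(x,y)$ and semigroup $G_t$. Let $\beta$ be a non-negative measure of Kato class, that is,
\[
\kappa(t):=\sup_x\int_0^t\!\!\int g_r(x,y)\,\beta(\dd y)\,\dd r\to0\qquad\text{as }t\to0,
\]
and let $(A_t)_{t\ge0}$ be the continuous additive functional of $\xi$ associated with $\beta$. Every bounded function is of Kato class, and then $A_t=\int_0^t\beta(\xi_r)\dd r$. So are a point catalyst on the line, for which $A$ is a local time, and the surface measure of a sphere or a hyperplane.

The process begins with one particle, which follows $\xi$. Given $\xi$, it is still alive at time $t$ with probability $\e^{-A_t}$. At its death it leaves two children, who evolve independently by the same rule. We write $P^x$ and $E^x$ for the law and expectation when the first particle starts at $x$, and omit $x=0$. The set of particles at time $t$ is $N_t$, the position of $v\in N_t$ is $X^v_t$, and $(\mathcal F_t)$ is the natural filtration. If $F$ is a measurable functional of the process and $v\in N_s$, then $F^v$ is the same functional of the descendants of $v$, with the clock restarted at time $s$. `Almost surely' means $P^x$-almost surely for every $x$.

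Two numbers are attached to the catalyst:
\[
\lambda_0=\lambda_0(\beta):=\sup\Big\{\int f^2\dd\beta-\frac12\int|\nabla f|^2\dd x:\ f\in C_c^\infty,\ \|f\|_2=1\Big\},
\qquad
\lambda_\infty:=\lim_{R\to\infty}\lambda_0\big(\mathbf 1_{\{|x|>R\}}\beta\big).
\]
Clearly $0\le\lambda_\infty\le\lambda_0$. Our only standing assumption is supercriticality, $\lambda_0>0$. We put
\[
\Lambda:=\max(\lambda_0,2\lambda_\infty).
\]
Let $S$ be the event of local survival: the unit ball $B$ is occupied at infinitely many integer times. It has positive probability by Lemma \ref{growth}. It has probability one if $d\le2$ or if $\beta$ dominates a positive constant.

\subsection{Main Results}
We need two definitions. A \emph{detection time} $\tau$ is either the first time that some particle is in a closed set $D$, or the first time that some particle is marked, when a particle at $x$ is marked at a bounded Borel rate $f(x)\geq 0$. A sequence of detection times $\tau_n$ is \emph{rare} if $\tau_n\to\infty$ in $P$-probability. Passage times to distant half-spaces or balls, exit times from large domains and waiting times for rare mutations are examples.

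A finite random measure $Z$ on $(0,\infty)$, which is a measurable functional of the process, is \emph{admissible} if almost surely $\int\e^{\lambda t}Z(\dd\lambda)<\infty$ for all $t$, and for each $s\ge0$
\begin{equation}\label{identity}
Z(\dd\lambda)=\e^{-\lambda s}\sum_{v\in N_s}Z^v(\dd\lambda)\qquad\text{almost surely.}
\end{equation}
It is \emph{non-trivial} if it is not almost surely zero. Fix a level $a\in(0,P(S))$.

\begin{Theorem}\label{main}
\begin{enumerate}
\item[(i)] Let $(\tau_n)$ be rare and let $P(\tau_n\le t_n)\to a$. There are a subsequence and a non-trivial admissible measure $Z$ such that, for every $t\in\R$,
\begin{equation}\label{main_eq}
\lim_{s\to\infty}\lim_{n\to\infty}P\big(\tau_n>t_n+t\ \big|\ \mathcal F_s\big)=\exp\Big\{-\int\e^{\lambda t}Z(\dd\lambda)\Big\}.
\end{equation}
The inner limit is in probability and the outer limit is almost sure.
\item[(ii)] Every admissible measure is carried by $[\lambda_0,\Lambda]$. A non-trivial one is non-zero almost surely on $S$.
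\item[(iii)] For every non-trivial admissible $Z$ there are a rare sequence $(\tau_n)$ and times $t_n$ for which \eqref{main_eq} holds. If $d\ge2$, the $\tau_n$ can be taken to be hitting times of closed sets.
\end{enumerate}
\end{Theorem}

In (i) one may take for $t_n$ the $a$-quantile of $\tau_n$, provided that $P(\tau_n<\infty)>0$. By (i) and (ii), $\tau_n-t_n$ is then tight conditionally on $S$.

Now let $R_t:=\max_{v\in N_t}X^v_t\cdot e$ be the rightmost particle in a fixed direction $e$. Everything below also holds for $R_t:=\max_{v\in N_t}|X^v_t|$. The law of $R_t$ has no atoms, so we can choose $m(t)$ with $P(R_t>m(t))=a$. When $\lambda_0>\lambda_\infty$, the operator $\frac12\Delta+\beta$ has a positive eigenfunction $\varphi$ with eigenvalue $\lambda_0$ and $\|\varphi\|_2=1$. We then write $M_\infty$ for the limit of the martingale
\[
M_t:=\e^{-\lambda_0t}\sum_{v\in N_t}\varphi(X^v_t).
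\]

\begin{Theorem}\label{rightmost}
\begin{enumerate}
\item[(i)] Every sequence $t_n\to\infty$ has a subsequence along which \eqref{main_eq} holds for the events $\{R_{t_n+t}\le m(t_n)\}$, with a non-trivial admissible $Z$. Along it,
\begin{equation}\label{mixture}
\lim_{n\to\infty}P\big(R_{t_n+t}\le m(t_n)\big)=E\exp\big\{-W\e^{\Lambda t}\big\},\qquad t\in\R,
\end{equation}
for a finite random variable $W\geq0$, defined on an extended probability space and positive on $S$. The limit law of $\tau_n-t_n$ in Theorem \ref{main} has the same form.
\item[(ii)] Suppose that $\lambda_0\ge2\lambda_\infty$. Then the admissible measures are the non-negative constant multiples of $M_\infty\delta_{\lambda_0}$, and no subsequences are needed. Let $c>0$ solve $E\e^{-cM_\infty}=1-a$. For all $x\in\R^d$ and $y\in\R$,
\begin{equation}\label{pinned}
\lim_{t\to\infty}P^x\big(R_t\le m(t+y)\big)=E^x\exp\big\{-cM_\infty\e^{-\lambda_0y}\big\}.
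\end{equation}
Likewise $P(\tau_n>t_n+t)\to E\exp\{-cM_\infty\e^{\lambda_0t}\}$ for all $(\tau_n,t_n)$ as in Theorem \ref{main}(i).
\end{enumerate}
\end{Theorem}

So the unconditional limit is a mixture of Gumbel laws of scale $1/\Lambda$ for every catalyst. Conditionally on the early history, the limit is a Gumbel law only where $Z$ is a point mass. The next statement shows that the constants cannot be improved.

\begin{Proposition}\label{sharp}
Let $b>0$. Take $\beta=b\,\dd x+\gamma\delta_0$ on $\R$ with $\gamma\ge0$, or $\beta=b\,\dd x$ on $\R^d$ and $\gamma=0$. Then $\lambda_\infty=b$ and $\lambda_0=b+\gamma^2/2$, and each $\lambda\in(\lambda_0,2\lambda_\infty)$ carries a non-trivial admissible measure $W_\lambda\delta_\lambda$.
\end{Proposition}

Sums of admissible measures are admissible. By Theorem \ref{main}(iii), conditional limits that are not Gumbel therefore do occur, and subsequences cannot be avoided in Theorem \ref{main}(i). We do not compute the centrings $t_n$ and $m(t)$. When $\lambda_0<2\lambda_\infty$, we also do not determine which $Z$ a given sequence of targets selects.

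\subsection{Comparison with earlier results}
Our starting point is the following theorem.

\begin{Theorem}[S. Bocharov, S. C. Harris, \cite{BH}]
Let $d=1$ and $\beta=\gamma\delta_0$ with $\gamma>0$. Let $M'_\infty$ be the limit of $\e^{-\gamma^2t/2}\sum_{v\in N_t}\e^{-\gamma|X^v_t|}$. Then
\[
\lim_{t\to\infty}P^x\Big(R_t\le\frac\gamma2t+y\Big)=E^x\exp\big\{-M'_\infty\e^{-\gamma y}\big\}.
\]
\end{Theorem}

This is \eqref{pinned} for $\lambda_0=\gamma^2/2$ and $\lambda_\infty=0$, together with an explicit $m(t)$. Its rate is at the lower end of our interval. The theorem of S. Lalley and T. Sellke \cite{LS0} for a constant rate $b$ is at the upper end: there $Z$ sits at $2b$, and its mass is a multiple of the limit of the derivative martingale.

On the line, Lalley and Sellke also treated continuous integrable rates \cite{LS1} and integrable perturbations of a constant \cite{LS2}. The threshold $\lambda_0=2b$ already appears in \cite{LS2}, and again in the theory of transition fronts \cite{NRRZ}. In \cite{LS3} they proved that the rightmost particle of a one-dimensional branching diffusion with recurrent motion converges in law after a change of scale. Periodic rates on the line are treated in \cite{LTZ}, and tightness for random rates on the line is proved in \cite{CDO}. For $d\ge2$, limit laws are known for a constant rate \cite{KLZ} and for compactly supported Kato measures \cite{NS}. In periodic and random media there are shape theorems \cite{AAL,CP}. We know of no earlier limit theorem for a general medium in dimension $d\ge2$.

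We make no attempt to estimate the probability of reaching the target. By compactness, each limit law comes from an entire solution of the Fisher--KPP equation
\begin{equation}\label{kpp}
\partial_tU=\tfrac12\Delta U+\beta\,U(1-U),
\end{equation}
and we describe these solutions. We turn solutions into additive functionals of the tree by means of multiplicative martingales, as in \cite{Ne,Ha}. For homogeneous equations, H. Guo, K. Wang and M. Zhou \cite{GWZ} recently proved the Hamel--Nadirashvili conjecture on entire solutions. They show that these solutions form an ordered cone on which translations act as multiplication operators, and that $U_t\le2bU$. Proposition \ref{representation} is a probabilistic, heterogeneous counterpart of their cone structure. Its reduction to a moment problem is modelled on the linear theory of \cite{LZ}.

The bound on $U_t$ in \cite{GWZ} comes from differentiating the equation in space, which is not possible here. Our main new tool replaces it. It is the inequality $U(t+h,x)\le\e^{2\lambda_0h}U(t,x)$ of Proposition \ref{harnack}, in which the catalyst enters only through its spectrum.

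Section 2 contains this inequality and some preliminary estimates. In Section 3 we represent entire solutions by admissible measures, reduce $2\lambda_0$ to $\Lambda$, and prove the results stated above.

\section{Moment estimates and Harnack inequalities.}
Positive finite constants $c$, $C$ may change from line to line.

\subsection{`Many-to-One' lemma and local growth}
The `Many-to-One' lemma states that
\[
Q_tf(x):=E^x\sum_{v\in N_t}f(X^v_t)=\mathbb E^x\big[\e^{A_t}f(\xi_t)\big].
\]
We use the following standard facts about Kato measures (see \cite{ABM}).
\begin{itemize}
\item For each $\theta>0$, $\sup_x\mathbb E^x\e^{\theta A_t}\le C\e^{Ct}$, where $C$ depends only on $\theta$ and the function $\kappa$.
\item For each $\eps>0$, $\int f^2\dd\beta\le\eps\|\nabla f\|_2^2+C_\eps\|f\|_2^2$.
\item $Q_t$ is the self-adjoint semigroup of $\frac12\Delta+\beta$ on $L^2(\dd x)$. It has norm $\e^{\lambda_0t}$ and, for $t>0$, a bounded continuous kernel $q_t$.
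\end{itemize}
H\"older's inequality, applied to Brownian bridges and to Brownian motion, gives for $t,h>0$
\begin{equation}\label{kernel}
g_t\le q_t\le C_{t,h}\,g_{t+h},\qquad |Q_tf|\le C\e^{Ct}(G_tf^2)^{1/2}.
\end{equation}
The `Many-to-Two' lemma \cite{HR} states that
\[
E^x\Big(\sum_{v\in N_t}f(X^v_t)\Big)^2=Q_tf^2(x)+2\,\mathbb E^x\int_0^t\e^{A_r}\big(Q_{t-r}f(\xi_r)\big)^2\dd A_r .
\]
In particular $\sup_xE^x|N_t|^2<\infty$. Let $n_k$ be the number of particles in $B$ at the integer time $k$.

\begin{Lemma}\label{growth}
\begin{enumerate}
\item[(i)] $P^x(S)>0$ for all $x$. For each $\lambda<\lambda_0$, $\e^{-\lambda k}n_k\to\infty$ almost surely on $S$.
\item[(ii)] If $\lambda_0>\lambda_\infty$, then $\lambda_0$ is a simple eigenvalue with a bounded, continuous, positive eigenfunction $\varphi$. The martingale $M$ is bounded in $L^2$, and $P(n_k\ge c\,\e^{\lambda_0k})\ge c$ for large $k$.
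\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $0<\lambda<\lambda_0$. Choose a normalised $f\in C_c^\infty$ at which the quadratic form has a value $\lambda'>\lambda$. For $x\in B$, both $q_1(x,\cdot)$ and $Q_1\mathbf 1_B$ are at least $c|f|$. By the spectral theorem and Jensen's inequality,
\[
Q_{j+2}\mathbf 1_B(x)\ge c\langle|f|,Q_j|f|\rangle\ge c\langle f,Q_jf\rangle\ge c\,\e^{\lambda'j}.
\]
Fix an integer $l$ with $\inf_BQ_l\mathbf 1_B\ge2\e^{\lambda l}$. Count only the descendants of the particles that are in $B$ at time $k$. Chebyshev's inequality gives
\[
P^x(n_{k+l}<\e^{\lambda l}n_k\,|\,\mathcal F_k)\le C/n_k,\qquad
P^x(n_{k+j}<c\,n_k\,|\,\mathcal F_k)\le C/n_k\quad(1\le j\le l).
\]
Summing a geometric series in each residue class modulo $l$, we see that $\Gamma:=\{\liminf\e^{-\lambda k}n_k>0\}$ satisfies $P^x(\Gamma|\mathcal F_k)\ge1-C/n_k$. For $x\in B$ we have $E^xn_k\to\infty$, and hence $\pi(x):=P^x(\Gamma)>0$. Since $\pi\ge G_1\pi$, the function $\pi$ is positive everywhere and bounded below on $B$. By L\'evy's $0$--$1$ law, $\Gamma$ occurs almost surely on $S$. As $\Gamma\subset S$ and $\lambda$ is arbitrary, (i) follows.

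(ii) Choose $R$ with $\lambda_0(\mathbf 1_{\{|x|>R\}}\beta)<\lambda_0$. The second fact above and Rellich's theorem show that $\mathbf 1_{\{|x|\le R\}}\beta$ is a form-compact perturbation. So the essential spectrum of $\frac12\Delta+\beta$ lies strictly below $\lambda_0$, and $\lambda_0$ is an eigenvalue. Simplicity and the properties of $\varphi$ follow from the positivity and continuity of $q_1$ and from \eqref{kernel}.

Split the function $1$ at the sphere of radius $Ck$ around $x$. By \eqref{kernel} and the norm of $Q_k$, we get $Q_k1(x)\le Ck^{d/2}\e^{\lambda_0k}$ for $k\geq1$. Thus $E^x(M_{k+1}-M_k)^2\le C\e^{-2\lambda_0k}Q_k1(x)$ is summable. The part of $M_k$ that comes from $B$ is therefore bounded in $L^2$, and its mean tends to $\varphi(0)\int_B\varphi^2>0$. The Paley--Zygmund inequality finishes the proof.
\end{proof}

\begin{Lemma}\label{zero_one}
\begin{enumerate}
\item[(i)] Let $\Gamma$ be an event with $\Gamma=\bigcup_{v\in N_1}\Gamma^v$ almost surely. Either $P^x(\Gamma)=0$ for all $x$, or $\Gamma$ occurs almost surely on $S$.
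\item[(ii)] A finite random measure $Z$ on $\R$ that is a functional of the process and satisfies \eqref{identity} for integer $s$ is carried by $[\lambda_0,\infty)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The function $\pi(x)=P^x(\Gamma)$ satisfies $G_1\pi\le\pi\le Q_1\pi$. So it vanishes identically or is bounded below on $B$. In the second case L\'evy's $0$--$1$ law applies.

(ii) Let $0<\lambda<\lambda_0$ and $\zeta=Z((-\infty,\lambda])$. Then $\zeta\ge\e^{-\lambda k}\sum_{v\in N_k}\zeta^v$. If $\zeta$ is not almost surely zero, then $P^x(\zeta>0)>0$ for all $x$, by (i). The inequality with $k=1$ then gives a $\delta>0$ such that $P^x(\zeta>\delta)\ge\delta$ on $B$. Given $\mathcal F_k$, the variable $\zeta$ thus dominates $\delta\e^{-\lambda k}$ times a binomial variable with parameters $n_k$ and $\delta$. By Lemma \ref{growth}, $\zeta=\infty$ on $S$, a contradiction.
\end{proof}

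\subsection{Entire solutions and two rough inequalities}
For Borel $f:\R^d\to[0,1]$ let
\[
\Phi_sf(x):=1-E^x\prod_{v\in N_s}\big(1-f(X^v_s)\big).
\]
This is the semigroup of \eqref{kpp}. Comparing with one line of descent and with the first moment, we find
\begin{equation}\label{sandwich}
G_sf\le\Phi_sf\le Q_sf,\qquad \Phi_sf\le G_sf+\kappa(s).
\end{equation}
Consequently, for $r\ge0$ and $t,t'\in[r+\delta,r+2\delta]$,
\begin{equation}\label{equi}
|\Phi_tf(x)-\Phi_{t'}f(x')|\le2\kappa(2\delta)+\|g_{t-r}(x,\cdot)-g_{t'-r}(x',\cdot)\|_1 .
\end{equation}
So the functions $(t,x)\mapsto\Phi_tf(x)$ are equicontinuous away from $t=0$.

An \emph{entire solution} is a family of Borel functions $U(t)=U(t,\cdot):\R^d\to[0,1]$, $t\in\R$, such that $U(t)=\Phi_sU(t-s)$ for all $t$ and all $s\ge0$. It is jointly continuous by \eqref{equi}. Conditioning on the first branching and iterating gives the Feynman--Kac formula
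\begin{equation}\label{FK}
U(t,x)=\mathbb E^x\Big[\exp\Big\{\int_0^s\big(1-U(t-r,\xi_r)\big)\dd A_r\Big\}\,U(t-s,\xi_s)\Big].
\end{equation}

\begin{Lemma}\label{rough}
There are constants $C_h$, $h>0$, and $K$ such that every entire solution satisfies
\begin{align}
U(t-h,y)&\le C_h\,\e^{|x-y|^2/h}\,U(t,x),\label{H1}\\
U(t+1,x)&\le K\,U(t,x).\label{H2}
\end{align}
\end{Lemma}

\begin{proof}
Put $f=U(t-h-1)$. By \eqref{kernel} and \eqref{sandwich}, $U(t-h,y)\le CG_{1+h/2}f(y)$ and $U(t,x)\ge G_{1+h}f(x)$. The ratio of the two Gaussian kernels is at most $C\e^{|x-y|^2/h}$, which proves \eqref{H1}.

For $K\ge1$ let $w(t)=(U(t+1)-KU(t))^+$. For numbers in $[0,1]$ with $a_i\le Kb_i+w_i$, we have
\[
1-\prod_i(1-a_i)\le K\Big(1-\prod_i(1-b_i)\Big)+\sum_iw_i .
\]
To see this, replace $a_i$ by $\min(Kb_i,1)$ at a cost of at most $\sum w_i$, and use the identity $1-\prod(1-b_i)=\sum_ib_i\prod_{j<i}(1-b_j)$. It follows that $w(t)\le Q_2w(t-2)\le CG_3w(t-2)$. Put $x_k=\xi_{3k}$ and $\alpha_k=U(t-2k+1,x_k)$. Iterating,
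\[
w(t,x)\le C^n\,\mathbb E^x\big[\alpha_n\,;\ w(t-2k,x_k)>0\text{ for }1\le k\le n\big].
\]
On this event \eqref{H1} gives, for $1\le k<n$,
\[
\alpha_{k+1}\le C_1\e^{|x_{k+1}-x_k|^2}U(t-2k,x_k)\le C_1K^{-1}\e^{|x_{k+1}-x_k|^2}\alpha_k .
\]
Now $\alpha_1\le1$, $\alpha_n\le\alpha_n^{1/7}$ and $\mathbb E^0\e^{|\xi_3|^2/7}<\infty$. Hence $w(t,x)\le C^nK^{-(n-1)/7}$, with $C$ independent of $K$ and $U$. Take $K$ large and let $n\to\infty$.
\end{proof}

\subsection{The sharp inequality}
The next proposition holds for every Kato measure, including those with $\lambda_0=0$. As in heat-flow proofs of functional inequalities (see e.g.\ \cite{BCCT}), we differentiate an integral of a product of powers of solutions. Here the two factors run in opposite directions of time, at speeds equal to their exponents. With this choice the gradient terms form a perfect square.

\begin{Proposition}\label{harnack}
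If an entire solution $U$ is non-decreasing in $t$, then
\[
U(t+h,x)\le\e^{2\lambda_0h}\,U(t,x)\qquad\text{for all }t\in\R,\ x\in\R^d,\ h>0 .
\]
\end{Proposition}

\begin{proof}
By translation in time it suffices to compare $U(0)$ with $U(-h)$. The measures $V(r):=(1-U(-r,\cdot))\beta$ are non-decreasing in $r$ and lie between $0$ and $\beta$. For $r\le r'$ let $K_{r,r'}$ be the Feynman--Kac operator in which the path runs for time $r'-r$ and sees the potential $V(r+s)$ at time $s$. Then \eqref{FK} reads $U(-r)=K_{r,r'}U(-r')$. The adjoint $K^*_{r,r'}$ is of the same kind, with the potential reversed in time.

Let $0<\eps<\frac12$ and set
\[
p=1-\eps,\qquad q=1+\eps,\qquad \sigma=\frac h{2\eps},\qquad L=q\sigma=h+p\sigma .
\]
We claim that for $0\le\chi\in C_c^\infty$ and continuous $f:\R^d\to[0,1]$,
\begin{equation}\label{interpolation}
\int\chi^p\,(K_{0,L}f)^q\,\dd x\le\e^{2\lambda_0h}\int(K^*_{h,L}\chi)^p\,f^q\,\dd x .
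\end{equation}

\underline{Smooth data.}
Suppose first that $V$ is any smooth function with bounded derivatives, non-decreasing in $r$, with $0\le V\le\beta'$ and $\lambda_0(\beta')\le\lambda_0$. Replace $f$ by $G_\delta f+\delta$ and $\chi$ by $\chi+\delta\exp\{-\sqrt{1+|x|^2}\}$. For $0\le r\le\sigma$ put
\[
\psi_1=K^*_{h,h+pr}\chi,\qquad\psi_2=K_{qr,L}f,\qquad\rho=\psi_1^p\psi_2^q,\qquad F(r)=\int\rho\,\dd x .
\]
Differentiating the Feynman--Kac formula shows that the derivatives of $\psi_i$ are bounded by multiples of $\psi_i$. Also $\psi_2$ is bounded and $\psi_1$ decays exponentially. This justifies the following calculation. We have
\[
\partial_r\psi_1=p\big(\tfrac12\Delta+V(h+pr)\big)\psi_1,\qquad
\partial_r\psi_2=-q\big(\tfrac12\Delta+V(qr)\big)\psi_2,
\]
and so
\[
F'=\frac12\int\rho\Big(p^2\frac{\Delta\psi_1}{\psi_1}-q^2\frac{\Delta\psi_2}{\psi_2}\Big)+\int\rho\,\big(p^2V(h+pr)-q^2V(qr)\big).
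\]
Write $z_i=\nabla\log\psi_i$. Integration by parts gives
\[
\int\rho\frac{\Delta\psi_1}{\psi_1}=\int\rho\,\big(\eps|z_1|^2-q\,z_1\cdot z_2\big),\qquad
\int\rho\frac{\Delta\psi_2}{\psi_2}=-\int\rho\,\big(\eps|z_2|^2+p\,z_1\cdot z_2\big).
\]
Since $q-p=2\eps$, the first term of $F'$ equals
\[
\frac\eps2\int\rho\,|pz_1+qz_2|^2=2\eps\int|\nabla\sqrt\rho|^2 .
\]
Since $h+pr\ge qr$, the bracket in the second term is at least $(p^2-q^2)V(qr)\ge-4\eps\beta'$. Therefore
\[
F'\ge-4\eps\Big(\int\rho\,\dd\beta'-\frac12\int|\nabla\sqrt\rho|^2\Big)\ge-4\eps\lambda_0F .
\]
As $4\eps\sigma=2h$, we obtain $F(0)\le\e^{2\lambda_0h}F(\sigma)$. Letting $\delta\to0$ gives \eqref{interpolation}.

\underline{General catalysts.}
Convolve $V$ with smooth compactly supported approximate identities in time and space, the spatial one being $\eta_k$. The resulting $V_k$ are non-decreasing in $r$ and bounded by $\beta_k=\beta*\eta_k$. As $\beta_k$ is an average of translates of $\beta$, we have $\lambda_0(\beta_k)\le\lambda_0$, and its Kato modulus is at most $\kappa$. So \eqref{interpolation} holds for $V_k$.

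Expand the exponential in the Feynman--Kac formula. The $j$-th term is an integral over times $r_1<\dots<r_j$ of a product of heat kernels against $\prod_iV_k(r_i,\dd x_i)$. It is at most $C2^{-j}$, uniformly in $k$, by the bound on exponential moments. The part in which one of the $j$ time gaps preceding the $r_i$ is less than $\delta$ is at most $Cj\kappa(\delta)\kappa(L)^{j-1}$. On the remaining part the integrand is continuous in the $x_i$ and has Gaussian decay. Moreover $V_k(r)\to V(r)$ vaguely, with uniformly bounded mass on unit balls. Hence $K_{0,L}f$ and $K^*_{h,L}\chi$ are the pointwise limits of their approximations. The second bound in \eqref{kernel} is uniform in $k$, so \eqref{interpolation} follows by dominated convergence.

\underline{The limit $\eps\to0$.}
Take $f=U(-L)$ and $\psi=K^*_{h,L}\chi$. Then $K_{0,L}f=U(0)$ and $\int\psi f=\int\chi U(-h)$. Let $B'$ be the ball of radius $NL$ about the origin. Since $f^q\le f^p\le1$, H\"older's inequality gives
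\[
\e^{-2\lambda_0h}\int\chi^pU(0)^q\le|B'|^{\eps}\Big(\int\chi\,U(-h)\Big)^p+\int_{\R^d\setminus B'}\psi^p .
\]
Let $\eps\to0$, so that $L\to\infty$. We have $\psi\le Q_{L-h}\chi$, so by \eqref{kernel} the last integral tends to zero if the constant $N$ is large. Also $|B'|^\eps\to1$, because $\eps L$ is bounded. Thus $\int\chi U(0)\le\e^{2\lambda_0h}\int\chi U(-h)$ for all $\chi$, and the result follows by continuity.
\end{proof}

\section{Limiting Distributions of the Extremes.}
The proofs of the main results rest on the following description of entire solutions.

\begin{Proposition}\label{representation}
Let $U$ be an entire solution with $U(0,0)<P(S)$. There is an admissible measure $Z$ such that
\begin{equation}\label{UZ}
U(t,x)=1-E^x\e^{-Y(t)},\qquad\text{where }Y(t)=\int\e^{\lambda t}Z(\dd\lambda).
\end{equation}
\end{Proposition}

\begin{proof}
Call a family $(Y(t))_{t\in\R}$ of $[0,\infty]$-valued functionals \emph{additive} if, for each $t$ and each $s\ge0$, $Y(t)=\sum_{v\in N_s}Y^v(t-s)$ almost surely. For such a family, $U_Y(t,x):=1-E^x\e^{-Y(t)}$ is an entire solution. By the branching property and L\'evy's theorem,
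\begin{equation}\label{recover}
\prod_{v\in N_s}\big(1-U_Y(t-s,X^v_s)\big)=E^x\big[\e^{-Y(t)}\big|\mathcal F_s\big]\to\e^{-Y(t)}\qquad\text{almost surely as }s\to\infty .
\end{equation}
Conversely, for an entire solution $U$ the corresponding product is a bounded right-continuous martingale. So
\begin{equation}\label{defY}
Y(t):=\liminf_{k\to\infty}\sum_{v\in N_k}-\log\big(1-U(t-k,X^v_k)\big)
\end{equation}
is additive and satisfies $U_Y=U$.

\underline{Pathwise inequalities.}
We claim that every additive family satisfies, almost surely,
\begin{equation}\label{pathwise}
Y(t-h)\le C_hY(t),\qquad Y(t+1)\le KY(t).
\end{equation}
Let $\delta<1/K$ and apply \eqref{recover} to $\eps Y$. On $\{\eps Y(t)<\delta\}$, all the numbers $b_v=U_{\eps Y}(t-s,X^v_s)$ are less than $\delta$ for large $s$. By \eqref{H2},
\[
-\log\big(1-U_{\eps Y}(t+1-s,X^v_s)\big)\le\frac{Kb_v}{1-K\delta}\le-\frac{K\log(1-b_v)}{1-K\delta}.
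\]
Summing over $v$ and letting $s\to\infty$ gives $Y(t+1)\le KY(t)/(1-K\delta)$ on this event. Let $\eps\to0$ and then $\delta\to0$. This proves the second inequality, which is trivial where $Y(t)=\infty$. The first follows in the same way from \eqref{H1}.

From now on $Y$ is given by \eqref{defY}. By \eqref{pathwise}, the event $\{Y(t)=\infty\}$ does not depend on $t$, up to null sets. So Lemma \ref{zero_one}(i) applies to it. Its $P$-probability is at most $U(0,0)<P(S)$, and hence $Y(t)$ is almost surely finite.

\underline{A moment problem.}
Fix $h=2^{-j}$ and let $(JY)(t)=Y(t-h)/C_h$. By \eqref{pathwise}, both $J$ and $I-J$ map almost surely finite additive families to families of the same kind. Therefore $J^k(I-J)^lY(t)\ge0$ almost surely for all $k,l\ge0$. By Hausdorff's theorem \cite[Ch.~III]{Wi}, $(Y(t-kh))_{k\ge0}$ is the moment sequence of a measure on $[0,C_h]$. In particular the matrices $(Y(t-(k+l)h))_{k,l}$ are positive semi-definite.

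Let $j$ vary and let $t$ run over the dyadic rationals. Almost surely, $(Y(s_k+s_l))_{k,l}$ is positive semi-definite for every finite set of dyadic numbers $s_k$. The $2\times2$ case shows that $Y$ is convex on the dyadic rationals, so it extends from them to a continuous function on $\R$. By the Bernstein--Widder theorem \cite[Ch.~VI]{Wi}, a continuous function with this positivity property is the two-sided Laplace transform of a unique non-negative measure. Hence $Y(t)=\int\e^{\lambda t}Z(\dd\lambda)$ for dyadic $t$, where $Z$ is a finite measure on $\R$ and a measurable function of these values of $Y$.

By uniqueness, $Z$ satisfies \eqref{identity} for integer $s$. So it is carried by $[\lambda_0,\infty)$, by Lemma \ref{zero_one}(ii). Thus $U$ is non-decreasing along dyadic times, and by continuity at all times. By \eqref{defY} so is $Y$, and the formula for $Y(t)$ extends to all $t$. Additivity now gives \eqref{identity} for all $s$.
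\end{proof}

In the next two statements $Z$ is any admissible measure, and $Y$ and $U$ are defined by \eqref{UZ}. Then $Y$ is additive. The entire solution $U$ is non-decreasing in $t$ and tends to $0$ as $t\to-\infty$.

\begin{Lemma}\label{null}
For each $t$, almost surely as $s\to\infty$,
\begin{equation}\label{linear}
\max_{v\in N_s}U(t-s,X^v_s)\to0,\qquad\sum_{v\in N_s}U(t-s,X^v_s)\to Y(t).
\end{equation}
Moreover, for every $R$ and every $\lambda\in(0,\lambda_0)$ there is a constant $C$ such that
\begin{equation}\label{decay}
U(t,x)\le C\e^{\lambda t}\qquad\text{for }t\in\R,\ |x|\le R .
\end{equation}
If $\lambda_0>\lambda_\infty$, this also holds for $\lambda=\lambda_0$.
\end{Lemma}

\begin{proof}
Let $\Pi_s$ be the martingale in \eqref{recover}. We first show that, for all $t$ and $x$,
\begin{equation}\label{variance}
\delta\le U(t,x)\le1-\delta\quad\Longrightarrow\quad\mathrm{Var}^x\big(\e^{-Y(t)}\big)\ge\delta^2/256 .
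\end{equation}
At the first branching time, $\Pi$ jumps from some value $w$ to $w^2$. Either $|w-\Pi_0|\ge\delta/2$, or the jump is at least $\delta/4$. On the event that there is no branching, $\Pi_s\to1$. Indeed, for fixed $k$ we have $\|g_s(x,\cdot)-g_{s-k}(x,\cdot)\|_1\to0$, so that
\[
\limsup_{s\to\infty}G_sU(t-s)(x)=\limsup_{s\to\infty}G_{s-k}U(t-s)(x)\le U(t-k,x),
\]
and the right side is arbitrarily small. In all cases $\sup_s|\Pi_s-\Pi_0|\ge\delta/8$. Doob's $L^2$ inequality gives \eqref{variance}.

By conditional independence,
\[
1+\sum_{v\in N_s}\mathrm{Var}^{X^v_s}\big(\e^{-Y(t-s)}\big)\le\frac{E^x[\e^{-2Y(t)}|\mathcal F_s]}{\Pi_s^2}\to1 .
\]
Also $1-U(t-s,X^v_s)\ge\Pi_s\to\e^{-Y(t)}>0$. With \eqref{variance} this proves the first part of \eqref{linear}. The second part then follows from \eqref{recover}.

By \eqref{H1}, $n_kU(-k-1,0)\le C\sum_{v\in N_k}U(-k,X^v_k)$, and the right side is almost surely bounded in $k$. Lemma \ref{growth} gives $U(-k,0)=O(\e^{-\lambda k})$ for the stated values of $\lambda$. Monotonicity and \eqref{H1} yield \eqref{decay}.
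\end{proof}

\begin{Proposition}\label{window}
The measure $Z$ is carried by $[\lambda_0,\Lambda]$. If $\lambda_0\ge2\lambda_\infty$, then $Z=cM_\infty\delta_{\lambda_0}$ for a constant $c\ge0$.
\end{Proposition}

\begin{proof}
The lower bound is Lemma \ref{zero_one}(ii).

\underline{Upper bound.}
Proposition \ref{harnack} and \eqref{linear} give $Y(k)\le\e^{2\lambda_0k}Y(0)$ for all integers $k\geq 0$. So $Z$ does not charge $(2\lambda_0,\infty)$. This settles the case $\lambda_\infty=\lambda_0$.

Suppose that $\lambda_\infty<\lambda_0$. Fix $R$, and let $\beta'=\mathbf 1_{\{|x|>R\}}\beta$ and $\lambda'=\lambda_0(\beta')$. At each branching in $\{|x|\le R\}$, remove the second child together with its descendants. What remains is a branching Brownian motion with catalyst $\beta'$. Its semigroup $\Phi'$ satisfies $\Phi'_s\le\Phi_s$. So $\Phi'_sU(t-s)$ decreases, as $s\to\infty$, to a limit $U'(t)\le U(t)$. This limit is an entire solution for $\beta'$ and is non-decreasing in $t$.

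Let $\mathcal L_s$ be the set of removed children born by time $s$ whose parent was not removed. Let $r_v$ and $x_v$ be their times and places of birth. By the branching property and \eqref{decay} with $\lambda=\lambda_0$,
\[
U(t,x)-\Phi'_sU(t-s)(x)\le E^x\sum_{v\in\mathcal L_s}U(t-r_v,x_v)
\le C\e^{\lambda_0t}E^x\sum_{v\in\mathcal L_s}\e^{-\lambda_0r_v}\varphi(x_v).
\]
The last expectation is the mean contribution of the removed particles to $M_s$, so it is at most $\varphi(x)$. Applying Proposition \ref{harnack} to $U'$, we obtain
\[
U(t+k,x)\le U'(t+k,x)+C\e^{\lambda_0(t+k)}\varphi(x)\le\e^{2\lambda'k}U(t,x)+C\e^{\lambda_0(t+k)}\varphi(x).
\]
Take $t=-s$ and $x=X^v_s$, sum over $v\in N_s$ and use \eqref{linear}. This gives
\[
Y(k)\le\e^{2\lambda'k}Y(0)+C\e^{\lambda_0k}M_\infty\qquad\text{for all }k\ge0 .
\]
Hence $Z$ does not charge $(\max(\lambda_0,2\lambda'),\infty)$. Now let $R\to\infty$.

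\underline{The case $\lambda_0\ge2\lambda_\infty$.}
Here $\lambda_0>\lambda_\infty$ and $Z=\zeta\delta_{\lambda_0}$. By monotone convergence and \eqref{decay},
\[
\psi(x):=E^x\zeta=\lim_{s\to\infty}\e^{\lambda_0s}U(-s,x)<\infty .
\]
By \eqref{identity}, $Q_s\psi=\e^{\lambda_0s}\psi$. The function $\psi_j=\min(\psi,j\varphi)$ is in $L^2$ and satisfies $Q_1\psi_j\le\e^{\lambda_0}\psi_j$. Pairing with $\varphi$ shows that equality holds almost everywhere, so $\psi_j$ is a multiple of $\varphi$. Hence $\psi=c\varphi$ almost everywhere, and therefore everywhere, since $\psi=\e^{-\lambda_0}Q_1\psi$. Finally $E^x[\zeta|\mathcal F_s]=cM_s$ by \eqref{identity}, and so $\zeta=cM_\infty$.
\end{proof}

We can now prove the results of Section 1.

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) follows from Proposition \ref{window} and from Lemma \ref{zero_one}(i) applied to $\{Z\ne0\}$.

\underline{Part (i).}
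Let $u_n(t,x)=P^x(\tau_n\le t)$. Since $\Phi_su_n(t-s)$ is the probability of a detection during $[s,t]$,
\begin{equation}\label{almost}
0\le u_n(t)-\Phi_su_n(t-s)\le u_n(s).
\end{equation}
Let $\nu(\dd y)=\delta_0(\dd y)+g_1(0,y)\dd y$. We have $G_1u_n(s)(0)\le u_n(s+1,0)\to0$. Hence $u_n(s)\to0$ in $L^1(\nu)$ for each $s$. Also $t_n\to\infty$, because $a>0$.

By \eqref{equi} there is a subsequence along which, for every integer $k$, the functions $\Phi_{t+k}u_n(t_n-k)(x)$ converge locally uniformly on $\{t>-k\}$. By \eqref{almost} the limits agree for different $k$. They define an entire solution $U$ such that
\begin{equation}\label{conv}
u_n(t_n+t)\to U(t)\qquad\text{in }L^1(\nu)\text{ for every }t .
\end{equation}
In particular $U(0,0)=a$. Proposition \ref{representation} provides an admissible $Z$, which is non-trivial since $a>0$. For $s>0$ the Markov property gives
\[
E\Big|P(\tau_n>t_n+t\,|\,\mathcal F_s)-\prod_{v\in N_s}\big(1-U(t-s,X^v_s)\big)\Big|
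\le u_n(s,0)+Q_s\big|u_n(t_n+t-s)-U(t-s)\big|(0).
\]
The right side tends to $0$ by \eqref{conv}. Now \eqref{main_eq} follows from \eqref{recover}.

We also justify the choice of quantiles mentioned after the theorem. If $P(\tau_n<\infty)>0$ and $n$ is large, then $P^x(\tau_n<\infty)$ is bounded below on $B$. So $\tau_n<\infty$ almost surely on $S$, and the $a$-quantile $t_n$ is finite. It tends to infinity. Every limit in \eqref{conv} satisfies $U(-\eps,0)\le a\le U(0,0)$ for all $\eps>0$. By continuity, $P(\tau_n\le t_n)\to a$.

\underline{Part (iii), marking times.}
Let $Y$ and $U$ be given by \eqref{UZ}. The argument above shows that it suffices to find a rare sequence satisfying \eqref{conv}. The measure $\lambda Z(\dd\lambda)$ is admissible. Let $\dot Y$ and $\tilde U$ correspond to it, so that $\dot Y$ is the derivative of $Y$. Mark particles at rate $f_n=\tilde U(-n,\cdot)$ and take $t_n=n$. Since $f_n\le1$ and $f_n\to0$ pointwise, the sequence is rare. We have
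\[
1-u_n(n+t,x)=E^x\exp\Big\{-\int_{-n}^t\Sigma_n(r)\dd r\Big\},\qquad
\Sigma_n(r):=\sum_{v\in N_{n+r}}\tilde U(-n,X^v_{n+r}).
\]
By \eqref{linear}, $\Sigma_n(r)\to\dot Y(r)$ almost surely for each $r$. For an integer $j$ and $r\in[j-1,j]$, monotonicity gives
\[
\Sigma_n(r)\le Y^*_j:=-\log\inf_{s\geq 0}\prod_{v\in N_s}\big(1-\tilde U(j-s,X^v_s)\big).
\]
Each $Y^*_j$ is almost surely finite, since the martingale has a positive limit. Doob's inequality and \eqref{decay} give, for $j\le0$,
\[
P^x\big(Y^*_j>\e^{\lambda_0j/4}\big)\le C\e^{-\lambda_0j/4}\tilde U(j,x)\le C\e^{\lambda_0j/4}.
\]
So $\sum_{j\le0}Y^*_j<\infty$ almost surely. By dominated convergence, $\int_{-n}^t\Sigma_n(r)\dd r\to\int_{-\infty}^t\dot Y(r)\dd r=Y(t)$. Hence $u_n(n+t,x)\to U(t,x)$ for all $t$ and $x$.

\underline{Part (iii), hitting times.}
Let $d\ge2$. Following Kac \cite{Kac}, we imitate a bounded continuous rate $f$ by a cloud of small balls. Let $\mathcal S_\rho$ be the closed $\rho$-neighbourhood of $\xi[0,t]$. There are constants $c_\rho\to0$ such that $c_\rho^{-1}\int_{\mathcal S_\rho}f\to\int_0^tf(\xi_r)\dd r$ in $L^2$ as $\rho\to0$, for every such $f$ \cite[Ch.~VI]{LG}.

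The trace of the branching process up to time $t$ is built by adding finitely many Brownian paths, one at a time. The neighbourhood of each new path overlaps those of the earlier ones in a volume that is $o(c_\rho)$ in probability. Indeed, its part within distance $\delta$ of its starting point has mean volume at most $c_\rho$ times a quantity that vanishes as $\rho\to0$ and then $\delta\to0$. Any point further away belongs to it with uniformly small probability. So the same convergence holds in probability for the whole trace, with limit $\int_0^t\sum_{v\in N_r}f(X^v_r)\dd r$. For the union of two independent traces the limits add.

Let $D$ be the union of the closed balls of radius $\rho$ around the points of a Poisson process of intensity $f/c_\rho$. Let $u_D$ and $u_f$ be the two detection probabilities. A trace avoids $D$ exactly when its $\rho$-neighbourhood contains no Poisson point. Hence the first two moments of $1-u_D(t,x)$ tend to $1-u_f(t,x)$ and its square. Thus $u_D(t,x)\to u_f(t,x)$ in mean square.

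We can therefore choose a realisation $D_n$ with $\|u_{D_n}(j/n)-u_{f_n}(j/n)\|_{L^1(\nu)}\le1/n$ for $1\le j\le2n^2$. By monotonicity in time and the continuity of $U$, the hitting times of $D_n$ are rare and satisfy \eqref{conv}.
\end{proof}

\begin{Remark}
In Theorem \ref{main}(i), let $\tau^v_n$ be the first detection after time $s$ among the descendants of $v\in N_s$. Given $\mathcal F_s$, the variables $\tau^v_n-t_n$ are independent, and their distribution functions tend to $U(t-s,X^v_s)$. By \eqref{linear} and the Poisson limit theorem for null arrays, their point process converges in law, as $n\to\infty$ and then $s\to\infty$, to a Cox process with intensity $\big(\int\lambda\e^{\lambda t}Z(\dd\lambda)\big)\dd t$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{rightmost}]
(i) The functions $u_n(t,x)=P^x(R_t>m(t_n))$ satisfy $u_n(t)=\Phi_su_n(t-s)$ exactly. By \eqref{equi}, along a subsequence $u_n(t_n+t,x)$ converges locally uniformly to an entire solution $U$ with $U(0,0)=a$. Proposition \ref{representation} and \eqref{recover} give the conditional limit, as before.

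Since $Z$ is carried by $(0,\Lambda]$, the function $\theta\mapsto\int\theta^{\lambda/\Lambda}Z(\dd\lambda)$ is the Laplace exponent of a subordinator. Given the branching process, let $W$ be the value of this subordinator at time $1$. It is finite, and it is positive when $Z\ne0$, because the exponent is then unbounded. Taking $\theta=\e^{\Lambda t}$ gives \eqref{mixture}. The same argument applies to detection times.

(ii) The measure $M_\infty\delta_{\lambda_0}$ is admissible, and by Proposition \ref{window} every admissible measure is a constant multiple of it. So every subsequential limit has the form $U(t,x)=1-E^x\exp\{-cM_\infty\e^{\lambda_0t}\}$. The condition $U(0,0)=a$ determines $c$. Hence the limit is unique, both for detection times and for the rightmost particle. In particular,
\[
P^x\big(R_{t'-y}\le m(t')\big)\to1-U(-y,x)\qquad\text{as }t'\to\infty .
\]
Putting $t'=t+y$ gives \eqref{pinned}.
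\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The values of $\lambda_0$ and $\lambda_\infty$ follow from the fact that $\frac12\Delta+\gamma\delta_0$ has the positive eigenfunction $\e^{-\gamma|x|}$. When $\gamma=0$ we use only the first coordinate, so let $d=1$. Write $\lambda=b+\theta^2/2$ with $\gamma<\theta<\sqrt{2b}$. For any $\theta>\gamma$ define
\[
\varphi_\theta(x)=\e^{\theta x}\quad(x\le0),\qquad
\varphi_\theta(x)=\Big(1-\frac\gamma\theta\Big)\e^{\theta x}+\frac\gamma\theta\,\e^{-\theta x}\quad(x\ge0).
\]
This function is comparable to $\e^{\theta x}$, and Tanaka's formula gives $Q_t\varphi_\theta=\e^{(b+\theta^2/2)t}\varphi_\theta$. So $\e^{-\lambda t}\sum_{v\in N_t}\varphi_\theta(X^v_t)$ is a martingale. Its limit $W_\lambda$ makes $W_\lambda\delta_\lambda$ admissible.

Choose $p\in(1,2]$ with $p\theta^2<2b$. By the von Bahr--Esseen inequality and the `Many-to-Two' lemma, the $p$-th absolute moment of the increment over $[k,k+1]$ is at most
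\[
C\e^{-p\lambda k}Q_k\varphi_{p\theta}(x)=C\varphi_{p\theta}(x)\exp\big\{(p-1)(p\theta^2/2-b)k\big\}.
\]
This decays geometrically. So the martingale converges in $L^p$, and $W_\lambda$ has positive mean.
\end{proof}

\end{document}
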